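\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent \textbf{Proof.}}{\qed\vspace{.5\baselineskip}}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\d{\partial}
\def\Mt{{\tilde M}}
\def\Tt{{\tilde T}}

\begin{document}

\title[Virtually Embedded Boundary Slopes: A Short Proof]{A Short Proof of Maher's Theorem on Virtually Embedded Boundary Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maher's criterion for every slope of a hyperbolic $3$-manifold to be a virtually embedded boundary slope. The surface is constructed directly. We do not use the theorem of Baker and Cooper on which the original proof depends, nor geometric finiteness of surfaces in $3$-manifolds, nor the theory of $I$-bundles.

Subject code: 57M10, 57M50
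\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $3$-manifold bounded by one torus. We call $M$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. A \emph{slope} is an isotopy class of essential simple closed curves in $\d M$.

A slope $\alpha$ is an \emph{immersed boundary slope} if some compact orientable surface has a proper immersion in $M$ which is $\pi_{1}$-injective, is an embedding near $\d M$, cannot be homotoped rel boundary into $\d M$, and has non-empty boundary made of curves of slope $\alpha$. If the immersion can be chosen to lift to an embedding in a finite cover, then $\alpha$ is a \emph{virtually embedded boundary slope}.

Embedded surfaces realise only finitely many slopes \cite{Hatcher}. Immersed surfaces can realise infinitely many \cite{Baker,BC}, or even all of them \cite{Oertel}. Maher \cite{Maher} found a homological criterion for all slopes to be virtually embedded, and verified it for hyperbolic punctured torus bundles and two-bridge knots. If the boundary curves may wrap several times around the slope, then every slope of every hyperbolic $M$ bounds an immersed surface \cite{BC2,PW,CF}. Those results use geometric combination theorems or virtual specialness.

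In this paper we give a new proof of Maher's criterion:

\begin{thm}[{\cite[Theorem 1.1]{Maher}}] \label{main}
Let $M$ be hyperbolic. Suppose that $\Mt$ is a finite cover of $M$, and $\Tt$ is a component of $\d\Mt$, satisfying the following conditions.
\begin{enumerate}
\item[\emph{1.}] The number of components of $\d\Mt$ is at least three.
\item[\emph{2.}] The covering $\Tt\to\d M$ has degree one.
\item[\emph{3.}] The projection $\rho:H_{1}(\d\Mt;\R)\to H_{1}(\Tt;\R)$ maps the kernel of $i_{*}:H_{1}(\d\Mt;\R)\to H_{1}(\Mt;\R)$ onto $H_{1}(\Tt;\R)$.
\end{enumerate}
Then all slopes of $M$ are virtually embedded boundary slopes.
\end{thm}

Maher uses the Thurston norm to find a surface of the given slope which is not a fiber, and then applies \cite[Theorem 1.4]{BC}. The surfaces of Baker and Cooper come from tubing, a construction of Freedman and Freedman \cite{FF}. The hard part of this route is to show that long tubes give a $\pi_{1}$-injective surface. This has been done using geometric finiteness by Cooper and Long \cite{CL} and by Wu \cite{Wu}, and using maximal $I$-bundles by Li \cite{Li}.

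We keep this outline, and prove each step. Taking the surface at a vertex of a slice of the norm ball shows at once that it is connected and is not a fiber. The hard part is then Lemma \ref{share}. This is a form of the bound on the length of product regions in \cite{CL,Li}, see also \cite[Lemma 2.4]{Walsh}, and we borrow from Li's proof the idea of a decreasing sequence of subsurfaces. The simplification is that our subsurfaces are just convex hulls in $\HH^{2}$. They are nested by definition, and embedded by a parity argument, so no $I$-bundles have to be constructed, intersected or isotoped. An Euler characteristic count finishes the lemma.

By changing the cover we also obtain:

\begin{cor} \label{three}
Theorem \ref{main} remains true without Conditions 1 and 2.
\end{cor}

\section{General Discussion.}

\subsection{Proof of Theorem \ref{main}.}

We may assume that $\Mt$ is orientable. Indeed, each boundary torus lifts to the orientation cover, and Condition 3 passes to that cover by taking pre-images of cycles. Write $G=\pi_{1}\Mt$, and fix a slope $\alpha$, regarded as a slope on $\Tt$.

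We will use three classical theorems. For a surface $\Sigma$, let $\chi_{-}(\Sigma)$ be the sum of $-\chi$ over its components of negative Euler characteristic. For an integer class $z\in H_{2}(\Mt,\d\Mt;\R)$, let $x(z)$ be the least value of $\chi_{-}$ on oriented embedded surfaces representing $z$. As $\Mt$ is hyperbolic, it has no essential spheres, discs, annuli or tori, so $x(z)>0$ for $z\neq0$.

\begin{thm}[{\cite[Theorems 1--3]{Thurston}}] \label{norm}
The function $x$ extends to a norm on $H_{2}(\Mt,\d\Mt;\R)$, whose unit ball $B$ is a compact polyhedron with rational vertices. The ray through the class of a fiber of a fibration $\Mt\to S^{1}$ meets the interior of a top dimensional face of $B$.
\end{thm}

\begin{thm}[{\cite{Stallings}}] \label{stallings}
Any surjection $G\to\Z$ with finitely generated kernel is induced by a fibration $\Mt\to S^{1}$.
\end{thm}

\begin{thm}[{\cite{Scott}}] \label{core}
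A complete orientable hyperbolic $3$-manifold with finitely generated fundamental group contains a compact irreducible $3$-manifold whose inclusion is a homotopy equivalence.
\end{thm}

We begin by choosing a surface.

\begin{lem} \label{surface}
There is a connected, oriented, non-separating, $\pi_{1}$-injective surface $S$ properly embedded in $\Mt$, with $\chi(S)<0$, such that:
\begin{enumerate}
\item[(i)] On each boundary torus the circles of $\d S$ are essential and coherently oriented. There is at least one on $\Tt$, and it has slope $\alpha$.
\item[(ii)] The surjection $\phi:G\to\Z$ given by intersection number with $S$ has a kernel which is not finitely generated.
\end{enumerate}
\end{lem}

\begin{pf}
The boundary map $\d_{*}$ takes $H_{2}(\Mt,\d\Mt;\R)$ onto $\ker i_{*}$, whose dimension is the number of boundary tori, by duality. So by Conditions 1 and 3, the pre-image $W$ of the line $\R\alpha$ under $\rho\d_{*}$ is a rational hyperplane of dimension at least two, on which $\rho\d_{*}\neq0$. The vertices of $B\cap W$ are rational and span $W$. Choose one, $v$, with $\rho\d_{*}v\neq0$. As $\dim W\geqslant2$, a point of $W$ in the interior of a top dimensional face of $B$ is the midpoint of a segment in $B\cap W$. The vertex $v$ is not such a point, so no fiber represents a positive multiple of $v$.

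Represent a positive multiple of $v$ by a norm-minimising surface $\Sigma$ with as few boundary circles as possible, and discard any null-homologous components. Each component now has $\chi<0$. It is $\pi_{1}$-injective by the loop theorem, as a compression would lower $\chi_{-}$. In particular its boundary circles are essential. The circles of $\d\Sigma$ on each torus are coherently oriented, for otherwise we could join two adjacent ones by an annulus without changing $[\Sigma]$ or $\chi_{-}$. Those on $\Tt$ have slope $\alpha$, so the class of each component lies in $W$.

The norms of these classes add up to $x([\Sigma])$. Hence $v$ is a convex combination, with positive weights, of these classes rescaled to have norm one. As $v$ is a vertex of $B\cap W$, each rescaled class equals $v$. So any component $S$ of $\Sigma$ satisfies (i), and it satisfies (ii) by Theorem \ref{stallings}.
\end{pf}

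Let $\Mt_{\infty}$ be the infinite cyclic cover defined by $\phi$, and let $S_{i}$, $i\in\Z$, be the lifts of $S$, in order. Let $X$ be the universal cover. A component of the pre-image of $S_{i}$ in $X$ is a \emph{sheet} of \emph{height} $i$. An element $g\in G$ raises heights by $\phi(g)$. A component of $\d X$ which meets a sheet is a \emph{wall}. We record three facts.
\begin{enumerate}
\item[(a)] Each sheet is simply connected and separates $X$.
\item[(b)] Each wall meets exactly one sheet of each height, in a single line. These lines are parallel, and occur in order of height.
\item[(c)] If two walls both meet sheets $\sigma$ and $\tau$, then they meet the same sheet at every intermediate height.
\end{enumerate}
Fact (a) holds because $S$ is two-sided and $\pi_{1}$-injective, and (b) because $\d S$ is coherently oriented. For (c), a sheet which the first wall crosses between $\sigma$ and $\tau$ separates $\sigma$ from $\tau$, so the second wall crosses it too.

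\begin{lem} \label{share}
There is an integer $m\geqslant1$ such that no two distinct walls meet more than $m$ sheets in common.
\end{lem}

\begin{pf}
Suppose not. By (c), for every $n$ there are two walls with $2n+1$ consecutive sheets in common. Pairs consisting of a wall and a sheet meeting it fall into finitely many $G$-orbits, one for each circle of $\d S$. So we may assume that one wall, $P$, and the middle sheet, $\sigma_{0}$, do not depend on $n$, and that $\sigma_{0}$ has height zero. Let $\sigma_{i}$ be the sheet of height $i$ which meets $P$, and set
\begin{align*}
V_{n}&=\{\text{walls which meet $\sigma_{i}$ for all $|i|\leqslant n$}\},\\
H_{n}&=\{g\in G \mid g\sigma_{i}=\sigma_{i}\text{ for all $|i|\leqslant n$}\}.
\end{align*}
Then $H_{0}=\pi_{1}S$, and each $V_{n}$ is $H_{n}$-invariant and has at least two elements.

Give the interior of $S$ a complete hyperbolic metric of finite area. The interior of $\sigma_{0}$ becomes $\HH^{2}$, and the walls in $V_{0}$ correspond to the parabolic fixed points of $H_{0}$. A parabolic of $H_{0}$ fixing $Q\in V_{n}$ preserves the wall $Q$ and all heights, so it lies in $H_{n}$, by (b). Therefore $H_{n}$ is non-abelian, and $V_{n}$ is a dense subset of its limit set. Let $C_{n}\subset\HH^{2}$ be the interior of the convex hull of $V_{n}$. Then $C_{n}/H_{n}$ is the interior of the convex core of $\HH^{2}/H_{n}$.

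\emph{We claim that $hC_{n}$ is disjoint from $C_{n}$ for all $h\in H_{0}-H_{n}$.} Choose $j$ with $|j|\leqslant n$ and $h\sigma_{j}\neq\sigma_{j}$. The walls in $V_{n}$ meet $\sigma_{j}$, and those in $hV_{n}$ meet $h\sigma_{j}$, which has the same height. So $V_{n}$ and $hV_{n}$ are disjoint, by (b). If their hulls overlapped, a geodesic joining two points $Q,Q'$ of $V_{n}$ would cross a geodesic joining two points of $hV_{n}$. Regard these as proper arcs in $\sigma_{0}$. Close up the first to a loop by going along $Q'$ to height $j$, across $\sigma_{j}$, and back along $Q$. Close up the second in the same way, using $h\sigma_{j}$. The two loops cross exactly once. But they lie in the boundary of one of the pieces obtained by cutting $X$ along all sheets of heights $0$ and $j$. This piece is simply connected, by (a), so loops in its boundary cross an even number of times. This proves the claim.

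Thus $C_{n}/H_{n}$ embeds in $S$ as an open subsurface $\Phi_{n}$. It has finite area, so $H_{n}$ is finitely generated \cite[Theorem 10.1.2]{Beardon}, and $\Phi_{n}$ is bounded by simple closed geodesics. Since $\Phi_{0}\supset\Phi_{1}\supset\cdots$, no two of these geodesics cross, even for different $n$, so there are only finitely many altogether. Hence $\Phi_{n}$ is eventually constant, and so is $H_{n}=\pi_{1}\Phi_{n}$. We conclude that
\[ H=\{g\in G\mid g\sigma_{i}=\sigma_{i}\text{ for all }i\in\Z\} \]
is a finitely generated non-abelian free group.

Choose $g$ in the stabiliser of $P$ with $\phi(g)\neq0$. It shifts the sequence $(\sigma_{i})$, so it normalises $H$. The group $E=\langle H,g\rangle\cong H\rtimes\Z$ has Euler characteristic zero, being the fundamental group of an aspherical mapping torus of a finite graph. So the compact core $K$ of $\HH^{3}/E$, given by Theorem \ref{core}, has $\chi(\d K)=2\chi(K)=0$, and is bounded by tori. As $E$ is non-abelian, each torus is incompressible, and cuts off a cusp on the side away from $K$. Therefore $\HH^{3}/E$ has finite volume, and $E$ has finite index in $G$. But then $H=E\cap\ker\phi$ has finite index in $\ker\phi$, contradicting Lemma \ref{surface}(ii).
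\end{pf}

It remains to build the surface for Theorem \ref{main}.

Take $m$ from Lemma \ref{share}. The walls cover finitely many infinite cylinders in $\d\Mt_{\infty}$, each meeting each $S_{i}$ in one circle. Let $A_{1},\ldots,A_{k}$ be the annuli cut from these cylinders by $S_{-m}$ and $S_{m}$, numbered so that $A_{1}$ lies over $\Tt$. Omit $A_{1}$, and set
\[ F=S_{-m}\cup A_{2}\cup\dots\cup A_{k}\cup S_{m}. \]
(If $k=1$, take $F=S_{m}$.) This is a compact connected surface. It is orientable, since it lies in the boundary of the region between $S_{-m}$ and $S_{m}$.

Suppose that an essential loop $\gamma$ in $F$ is null-homotopic in $\Mt_{\infty}$. Homotope $\gamma$ in $F$ to cross the annuli as few times as possible, and to run straight across any annulus it enters. It crosses at least one, because $S_{\pm m}$ is $\pi_{1}$-injective. Lift $\gamma$ to a loop in $X$. The sheets of height zero are dual to a tree, by (a), and a closed edge path in a tree must backtrack. So two consecutive crossings of height zero occur in the same sheet. Between them, the loop goes along a wall $Q$ to a sheet $\tau$ of height $\pm m$, across $\tau$, and back along a wall $Q'$. By (c), these walls have at least $m+1$ sheets in common, so $Q=Q'$. The arc in $\tau$ therefore has both ends on the line $Q\cap\tau$, and by (a) it is homotopic into that line. Projecting this homotopy to $F$, we can remove two crossings from $\gamma$, a contradiction. So $F$ is $\pi_{1}$-injective.

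Push $A_{2},\ldots,A_{k}$ into the interior, so that $F$ is properly embedded. It projects to an embedded surface in the $(2m+1)$-fold cyclic cover of $\Mt$, and to a $\pi_{1}$-injective immersed surface in $M$. Each circle of $\d F$ maps homeomorphically to a circle of $\d S$ on $\Tt$, and so, by Condition 2, to a simple closed curve of slope $\alpha$ in $\d M$. After a small isotopy these curves are disjoint, and the immersion is an embedding near $\d M$. Finally $\pi_{1}F$ is non-abelian, so $F$ cannot be homotoped into $\d M$.

Hence $\alpha$ is a virtually embedded boundary slope, and Theorem \ref{main} is proved. \qed

\subsection{A Remark on Conditions 1 and 2 of Theorem \ref{main}}

Suppose that only Condition 3 holds. By taking pre-images of cycles, it also holds for any torus above $\Tt$ in any finite cover of $\Mt$.

To arrange Condition 2, pass to a regular cover $\hat M$ of $M$, with a torus $\hat T$ above $\Tt$. Let $D$ be the group of covering translations preserving $\hat T$. The torus $\hat T/D$ in $\hat M/D$ covers $\d M$ with degree one. Its whole pre-image in $\hat M$ is $\hat T$, so pushing cycles forward shows that it satisfies Condition 3. We may therefore assume Conditions 2 and 3, and, as before, that $\Mt$ is orientable. Then $\dim\ker i_{*}\geqslant2$, so $\Mt$ has at least two boundary tori.

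To arrange Condition 1 we use a trick of Long \cite{Long}. The group $G$ is non-abelian and residually finite, so it has a non-abelian finite quotient. The image of $\pi_{1}\Tt$ there is a proper subgroup, whose pre-image in $G$ defines a non-trivial finite cover to which $\Tt$ lifts. This cover has at least two tori above $\Tt$, and at least one more above another component of $\d\Mt$. All three conditions now hold, which proves Corollary \ref{three}.

\end{document}
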